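\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\he}{\hat{\varepsilon}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\curl}{curl}

\title{Boundary Recovery of Anisotropic Electromagnetic Parameters\\ from an Integral Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study boundary determination for the time-harmonic Maxwell equations when the permittivity and the permeability are described by two independent metrics $\he$ and $\hmu$. We give a short proof of the theorems of Holman and Torega on recovering the tangential and normal components of these metrics from the impedance map. It inserts oscillating solutions into an integral identity, uses no pseudodifferential operators, and treats boundary values and normal derivatives in a single step. Their theorem on normal derivatives is false as stated, at one frequency, and we give an explicit counterexample on a ball. We prove its conclusion wherever the tangential parts of $\he$ and $\hmu$ are not proportional, and on the whole boundary if the impedance map is known at two frequencies.
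\end{abstract}

\noindent\textbf{Keywords:} Maxwell's equations, boundary determination, anisotropic media, oscillating solutions, non-uniqueness

\section{Introduction}

Let $M$ be a compact, connected, oriented $3$-manifold with smooth boundary, and let $\iota:\partial M\to M$ be the inclusion. A smooth, real, symmetric and positive definite permittivity and permeability on $M$ can be encoded in two metrics $\he$ and $\hmu$ on $T^*M$. At a real frequency $\omega\neq0$, the electric and magnetic fields are complex $1$-forms satisfying
\begin{equation}\label{max}
\ast_{\he}\dd H=-i\omega E,\qquad \ast_{\hmu}\dd E=i\omega H.
\end{equation}
The divergence equations $\delta_{\he}E=\delta_{\hmu}H=0$ are consequences of \eqref{max}.

Call $\omega$ \emph{admissible} if \eqref{max} has no nonzero solution with $\iota^*H=0$. The impedance map
\[
\Lambda(\iota^*H)=\iota^*E
\]
is then defined. We ask what $\Lambda$ determines about $\he$, $\hmu$ and their normal derivatives at $\partial M$.

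\subsection{Literature Review}

There are two classical routes to boundary determination for the conductivity equation. One computes the symbol of the Dirichlet to Neumann map by factorising the equation, as in Lee and Uhlmann \cite{LU}. The other, due to Kohn and Vogelius \cite{KV}, tests the map on rapidly oscillating data. It was developed with explicit approximate solutions in \cite{Brown,NT}, and for Riemannian metrics and their derivatives in \cite{KY}.

For Maxwell's equations with scalar parameters, the first route is taken in \cite{McD,JM} and the second in \cite{CLLZ}, while \cite{WY} uses singular solutions. The closest work to ours is that of Holman and Torega \cite{HT}, who take the first route for two independent metrics. They factorise two second order $3\times3$ systems, compute Jordan pairs of the associated matrix polynomials, and analyse two operator Riccati equations. Theorems \ref{tangential} and \ref{full} below are their Theorems 3 and 4. We know of no other proof of these results.

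We follow the second route. Lemma \ref{identity} is the familiar Maxwell version of Alessandrini's identity \cite{Ale,SIC}, and Lemma \ref{solutions} adapts the expansions of \cite{NT,KY}. Concentrating solutions and an identity of this type were recently applied to boundary values in anisotropic elastodynamics \cite{ISSW}. Non-uniqueness beyond diffeomorphisms at a fixed nonzero frequency is known for scalar anisotropic equations \cite{DEHKN}. Our counterexample is a layered medium built from the classical Liouville transformation.

\subsection{Summary of Current Work}

Section \ref{background} fixes notation and Section \ref{results} states the results. In Section \ref{solsec} we construct solutions that are electrostatic or magnetostatic to leading order. In Section \ref{recsec} we pair them in three ways. Two electric solutions recover the tangential part of $\he$, and two magnetic solutions recover that of $\hmu$. One of each gives a single $2\times2$ determinant equation for the remaining components of $\hmu$. This equation is the same at every order of differentiation, which is what makes the proof short. No result of \cite{HT} is used.

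Theorem 5 of \cite{HT} asserts that equality of the impedance maps at one frequency, together with equality of the metrics at $\partial M$, forces equality of all normal derivatives. We do not prove that statement as written, because it is false, as Section \ref{countersec} shows. Theorem \ref{derivatives} is a corrected version.

\section{Background material}\label{background}

We rely on two classical facts. The first concerns the forward problem. Equations \eqref{max} read $(\mathcal A-\omega)(E,H)=0$, where
\[
\mathcal A(E,H)=(i\ast_{\he}\dd H,\,-i\ast_{\hmu}\dd E).
\]
Use the $L^2$ inner product that measures $E$ with $\he$ and $H$ with $\hmu$. On the domain where $E,H,\dd E,\dd H\in L^2$ and $\iota^*H=0$, the operator $\mathcal A$ is self-adjoint and its spectrum is a discrete set of eigenvalues \cite{Weck,Picard}. Thus $(\mathcal A-\omega)^{-1}$ is bounded on $L^2$ when $\omega$ is admissible. All our solutions have smooth data $\iota^*H$, and so are smooth by elliptic regularity.

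The second fact is the uniqueness of collars \cite[Chapter 8]{Hirsch}: any two collars of $\partial M$ are related, near $\partial M$, by a diffeomorphism of $M$ fixing $\partial M$ pointwise. Pulling back a medium by such a diffeomorphism does not change its impedance map, since \eqref{max} is invariant and tangential traces are preserved. As in \cite{HT}, we compare two media $(\he,\hmu)$ and $(\he',\hmu')$ by writing the first in boundary normal coordinates for $\he$ and the second in those for $\he'$. After a pullback we may therefore assume that these are the same coordinates $(\tilde x,x_3)$, with $x_3\ge0$.

\subsection{Notation and identities}

The dot product is bilinear, with no conjugation, and $\nu=(0,0,1)$. Vectors with zero third component are called tangential and are identified with elements of $\mathbb C^2$. For two such vectors, $\det(u,v)=\nu\cdot(u\times v)$. Matrices of size $2\times2$ act on $\mathbb C^3$ after padding with zeros.

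Let $\gamma$ stand for any of $\eps,\mu,\eps',\mu'$. In a positively oriented chart, define the matrix $\gamma=\hat\gamma/\sqrt{\det\hat\gamma}$, so that $\hat\gamma=\gamma/\det\gamma$. The density $\gamma A\cdot B\,dx=A\wedge\ast_{\hat\gamma}B$ does not depend on the chart. With $D=-i\nabla$, equations \eqref{max} become
\begin{equation}\label{maxc}
D\times E=\omega\mu H,\qquad D\times H=-\omega\eps E.
\end{equation}
Put $s_\gamma=1/\gamma^{33}$ and $n_\gamma=s_\gamma\gamma\nu$, so that $n_\gamma\cdot\nu=1$. Completing the square gives a positive definite $2\times2$ matrix $m_\gamma$ such that
\begin{equation}\label{split}
\gamma=s_\gamma m_\gamma+\frac{n_\gamma n_\gamma^T}{s_\gamma},
\qquad
\hat\gamma=\frac{m_\gamma}{\det m_\gamma}+\frac{n_\gamma n_\gamma^T}{s_\gamma^2\det m_\gamma}.
\end{equation}
At $x_3=0$, the matrix $\tilde\gamma=m_\gamma/\det m_\gamma$ is the metric induced by $\hat\gamma$ on $T^*\partial M$, called its \emph{tangential part}. Each of $\hat\gamma$, $\gamma$ and $(m_\gamma,s_\gamma,n_\gamma)$ is a smooth function of any other. Our choice of coordinates means that
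\begin{equation}\label{bnc}
n_\gamma=\nu,\qquad s_\gamma=(\det m_\gamma)^{-1/2}\qquad\text{for }\gamma=\eps,\eps'.
\end{equation}

For a real tangential $\xi\ne0$ define, at every point of the chart,
\[
\rho_\gamma=\sqrt{m_\gamma\xi\cdot\xi},\qquad p_\gamma=\frac{m_\gamma\xi}{\rho_\gamma},\qquad
z_\gamma=-\xi\cdot n_\gamma+is_\gamma\rho_\gamma,\qquad \xi_\gamma=\xi+z_\gamma\nu .
\]
Then $\operatorname{Im}z_\gamma>0$, and \eqref{split} gives
\begin{equation}\label{null}
\gamma\xi_\gamma=\rho_\gamma(s_\gamma p_\gamma+in_\gamma),\qquad
\gamma\xi_\gamma\cdot\xi_\gamma=0,\qquad \gamma\xi_\gamma\cdot\nu=i\rho_\gamma .
\end{equation}
Since $\bar\xi_{\gamma'}-\xi_\gamma=(\bar z_{\gamma'}-z_\gamma)\nu$, it follows that for $\gamma=\eps,\mu$
\begin{equation}\label{id1}
(\gamma-\gamma')\xi_\gamma\cdot\bar\xi_{\gamma'}=i(\bar z_{\gamma'}-z_\gamma)(\rho_\gamma-\rho_{\gamma'}).
\end{equation}

The coupling between the two fields will be described by
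\begin{equation}\label{W}
W=\frac{\eps\xi_\eps}{\rho_\eps}+\frac{\mu\bar\xi_\mu}{\rho_\mu}
=s_\eps p_\eps+s_\mu p_\mu-iT,\qquad
\chi=-i\rho_\eps\,\frac{n_\mu\times W}{\xi\cdot W},
\end{equation}
where $T=n_\mu-\nu=(\hmu^{31},\hmu^{32})/\hmu^{33}$. The vector $W$ is tangential, and $\operatorname{Re}(\xi\cdot W)=s_\eps\rho_\eps+s_\mu\rho_\mu>0$. We have $\chi\cdot W=\chi\cdot n_\mu=0$. In particular $\chi\cdot\mu\nu=0$, so
\begin{equation}\label{id2}
(\mu-\mu')\chi\cdot\bar\xi_{\mu'}=\chi\cdot(\mu\bar\xi_\mu-\mu'\bar\xi_{\mu'}).
\end{equation}
A prime always marks the corresponding object for the second medium.

\section{Results}\label{results}

In the following statements, frequencies are admissible for both media, and components refer to the boundary normal coordinates fixed above.

\begin{theorem}[Recovery of the tangential parts]\label{tangential}
If $\Lambda=\Lambda'$, then $\tilde\eps=\tilde\eps'$ and $\tilde\mu=\tilde\mu'$ on $\partial M$.
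\end{theorem}
\begin{proof}
Given in Section \ref{valuesec}.
\end{proof}

\begin{theorem}[Recovery of the normal components]\label{full}
If $\Lambda=\Lambda'$, then at every point of $\partial M$ we have $\he=\he'$, and:
\begin{enumerate}
\item if $\tilde\eps$ and $\tilde\mu$ are proportional there, then $\hmu'^{3j}=c\,\hmu^{3j}$ for $j=1,2$ and some $c>0$;
\item otherwise $\hmu=\hmu'$ there.
\end{enumerate}
\end{theorem}
\begin{proof}
Given in Section \ref{valuesec}.
\end{proof}

\begin{theorem}[Recovery of the normal derivatives]\label{derivatives}
Let $\Lambda=\Lambda'$ at the frequency $\omega$, and let $\Gamma\subset\partial M$ be open. Assume any one of the following.
\begin{enumerate}[(a)]
\item The metrics $\tilde\eps$ and $\tilde\mu$ are nowhere proportional on $\Gamma$.
\item The function $\hmu^{33}-\hmu'^{33}$ vanishes to infinite order on $\Gamma$.
\item The impedance maps also agree at a frequency $\omega_1\neq\pm\omega$.
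\end{enumerate}
Then $\partial_{x_3}^\kappa\he=\partial_{x_3}^\kappa\he'$ and $\partial_{x_3}^\kappa\hmu=\partial_{x_3}^\kappa\hmu'$ on $\overline\Gamma$ for every $\kappa\ge0$.
\end{theorem}
\begin{proof}
Given in Section \ref{dersec}.
\end{proof}

Equality of the boundary values is a conclusion of Theorem \ref{derivatives}. The next result shows that assuming it cannot replace (a)--(c).

\begin{theorem}[Non-uniqueness at one frequency]\label{counter}
For every $\omega>0$ there are two smooth media on the closed ball such that $\omega$ is admissible for both, $\Lambda=\Lambda'$, and at every boundary point
\[
\he=\he',\qquad\hmu=\hmu',\qquad \partial_{x_3}\hmu^{33}\ne\partial_{x_3}\hmu'^{33}.
\]
\end{theorem}
\begin{proof}
Given in Section \ref{countersec}.
\end{proof}

\section{Integral Identity and Oscillating Solutions}\label{solsec}

\begin{lemma}\label{identity}
Let $\Lambda=\Lambda'$, and let $U=(E,H)$ and $U'=(E',H')$ be solutions for the first and second medium. Then
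\begin{equation}\label{aless}
\int_M(\eps-\eps')E\cdot\overline{E'}\,dx+\int_M(\mu-\mu')H\cdot\overline{H'}\,dx=0.
\end{equation}
\end{lemma}

\begin{proof}
As $\Lambda=\Lambda'$, the second medium has a solution $\tilde U$ with the same two tangential traces as $U$. We have
\[
(\mathcal A'-\omega)(U-\tilde U)=\omega\big((\eps')^{-1}(\eps-\eps')E,\ (\mu')^{-1}(\mu-\mu')H\big).
\]
Pair this with $U'$ in the inner product of the second medium. On the left, Stokes' theorem moves $\mathcal A'-\omega$ onto $U'$ with no boundary term, which gives zero.
\end{proof}

Fix a real tangential $\xi\ne0$ and a smooth function $\phi(\tilde x)$ with compact support in a boundary chart. Let $\psi(x_3)$ be a cutoff with small support that equals $1$ near $0$. A \emph{profile} is a smooth scalar or vector function of $(\tilde x,t)\in\mathbb R^2\times[0,\infty)$ that vanishes for $\tilde x\notin\operatorname{supp}\phi$ and decays, with all its derivatives, faster than any power of $t$.

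\begin{lemma}\label{solutions}
For every $N\geq2$ there are solutions of \eqref{max} of the form
\begin{equation}\label{ansatz}
(E,H)=\psi(x_3)e^{i\xi\cdot\tilde x/h}\sum_{j=0}^Nh^j(E_j,H_j)(\tilde x,x_3/h)+O_{L^2}(h^N),\qquad h\to0^+,
\end{equation}
with profiles $E_j,H_j$, of each of the following two types:
\begin{align*}
\text{electric:}\quad&E_0=\phi\,e^{iz_\eps t}\xi_\eps,\qquad H_0=0,\qquad H_1=\omega\phi\,(e^{iz_\eps t}\chi+f\xi_\mu);\\
\text{magnetic:}\quad&H_0=\phi\,e^{iz_\mu t}\xi_\mu,\qquad E_0=0.
\end{align*}
Here $f(\tilde x,t)$ is a scalar function independent of $\omega$, and $z_\gamma,\xi_\gamma,\chi$ are evaluated at $x_3=0$.
\end{lemma}

\begin{proof}
\emph{The model problem.} Put $D_0=\xi+\nu D_t$ and freeze $\gamma$ at $x_3=0$. For profiles $F,v$ with $D_0\cdot F=0$, there is a profile $A$ with
\begin{equation}\label{model}
D_0\times A=F,\qquad D_0\cdot\gamma A=v.
\end{equation}
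Indeed, $G=-i\int_t^\infty F\,d\tau$ satisfies $D_tG=F$ and $D_0\cdot G=0$. Hence $A=G\times\nu+D_0u$ solves the first equation for any scalar profile $u$. The second equation prescribes
\[
D_0\cdot\gamma D_0u=s_\gamma^{-1}(D_t-z_\gamma)(D_t-\bar z_\gamma)u.
\]
It can be solved because $\operatorname{Im}z_\gamma>0$, so the two factors have the following right inverses on profiles:
\[
u\mapsto i\int_0^te^{iz_\gamma(t-\tau)}u(\tau)\,d\tau,\qquad
u\mapsto-i\int_t^\infty e^{i\bar z_\gamma(t-\tau)}u(\tau)\,d\tau .
\]

\emph{The recursion.} After removing the factor $e^{i\xi\cdot\tilde x/h}$ and setting $x_3=ht$, the operator $hD$ becomes $\mathcal D=D_0+hD_{\tilde x}$. Expand $\eps(\tilde x,ht)$ and $\mu(\tilde x,ht)$ in powers of $h$, and consider the four formal series
\[
\mathcal D\times E-h\omega\mu H,\qquad \mathcal D\times H+h\omega\eps E,\qquad
\mathcal D\cdot\eps E,\qquad\mathcal D\cdot\mu H.
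\]
By \eqref{null}, either choice of $(E_0,H_0)$ makes them $O(h)$. Suppose that the terms of index less than $j$ make them $O(h^j)$. Applying $\mathcal D\,\cdot$ to the first two gives $-h\omega\,\mathcal D\cdot\mu H$ and $h\omega\,\mathcal D\cdot\eps E$, which are $O(h^{j+1})$. The coefficients of $h^j$ in the first two series are therefore annihilated by $D_0\,\cdot$. Solving \eqref{model} for $E_j$ with $\gamma=\eps$, and for $H_j$ with $\gamma=\mu$, makes all four series $O(h^{j+1})$.

By Taylor's theorem and the decay of profiles, the explicit part of \eqref{ansatz} then solves \eqref{maxc} with error $O(h^N)$. Applying $(\mathcal A-\omega)^{-1}$ to the error gives the remainder.

\emph{The term $H_1$.} In the electric case, $H_1$ may be any profile with $D_0\times H_1=-\omega\eps E_0$ and $D_0\cdot\mu H_1=0$. Let
\[
\beta=\frac{\chi\cdot\eps\xi_\eps}{i\rho_\eps},\qquad
f=i\beta\int_0^te^{iz_\mu(t-\tau)}e^{iz_\eps\tau}\,d\tau,
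\]
so that $D_0f=f\xi_\mu+\beta e^{iz_\eps t}\nu$. For the stated $H_1$, the two equations reduce to
\[
\xi_\eps\times(\chi-\beta\nu)=-\eps\xi_\eps,\qquad \chi\cdot\mu\xi_\eps+i\rho_\mu\beta=0.
\]
Both factors of the cross product have zero dot product with $\eps\xi_\eps$, so it is a multiple of $\eps\xi_\eps$. Its third component is $\nu\cdot(\xi\times\chi)=-i\rho_\eps$, so the multiple is $-1$. Finally $\chi\cdot\mu\xi_\eps=\chi\cdot\mu\bar\xi_\mu$, so the left side of the second equation is $\rho_\mu\,\chi\cdot W=0$.
\end{proof}

\section{Boundary Recovery}\label{recsec}

The conclusions are local, so let $\Gamma$ be an open subset of a boundary chart, and take $\phi\in C_c^\infty(\Gamma)$. Write $u=O(x_3^\kappa)$ if the normal derivatives of $u$ of order less than $\kappa$ vanish on $\Gamma$. In that case $[u]_\kappa$ denotes the value of $x_3^{-\kappa}u$ on $\Gamma$.

Suppose that $\gamma-\gamma'=O(x_3^\kappa)$. Let $A,A'$ be fields from Lemma \ref{solutions} for the two media, with the same $\xi$ and $\phi$, whose expansions start at $h^jA_j$ and $h^lA'_l$. For $N$ large, the substitution $x_3=ht$ gives
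\begin{equation}\label{lead}
\int_M(\gamma-\gamma')A\cdot\overline{A'}\,dx
=h^{\kappa+j+l+1}\left(\int_\Gamma\int_0^\infty t^\kappa[\gamma-\gamma']_\kappa A_j\cdot\overline{A'_l}\,dt\,d\tilde x+O(h)\right).
\end{equation}
The integrands we meet have the form $|\phi|^2\,t^\kappa e^{i(z-\bar z')t}\,u(\tilde x)$, with $\operatorname{Im}z,\operatorname{Im}z'>0$. If such a double integral vanishes for all $\phi$, then $u=0$, because
\[
\int_0^\infty t^\kappa e^{i(z-\bar z')t}\,dt=\kappa!\left(\frac{i}{z-\bar z'}\right)^{\kappa+1}\neq0.
\]

\begin{lemma}\label{step}
Let $\Lambda=\Lambda'$ and $\kappa\ge0$, and suppose that $\eps-\eps'$ and $\mu-\mu'$ are $O(x_3^\kappa)$. Then $\eps-\eps'$ and $m_\mu-m_{\mu'}$ are $O(x_3^{\kappa+1})$. Moreover, the real scalar $\sigma=[s_\mu-s_{\mu'}]_\kappa$ and the real tangential vector $V=[n_\mu-n_{\mu'}]_\kappa$ satisfy
\begin{equation}\label{key}
\det(W,\ \sigma p_\mu-iV)=0\qquad\text{on $\Gamma$, for all }\xi\neq0.
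\end{equation}
\end{lemma}

\begin{proof}
Put $b=[\mu-\mu']_\kappa$. Insert two electric solutions in \eqref{aless}, and then two magnetic ones. By \eqref{lead}, the coefficients of $h^{\kappa+1}$ give
\begin{equation}\label{pure}
[\eps-\eps']_\kappa\,\xi_\eps\cdot\bar\xi_{\eps'}=0,\qquad b\,\xi_\mu\cdot\bar\xi_{\mu'}=0.
\end{equation}
By \eqref{id1}, $[\rho_\gamma-\rho_{\gamma'}]_\kappa=0$ for $\gamma=\eps,\mu$ and all $\xi$. Hence $[m_\gamma-m_{\gamma'}]_\kappa=0$, and \eqref{bnc} gives $\eps-\eps'=O(x_3^{\kappa+1})$.

Now take $(E,H)$ electric and $(E',H')$ magnetic. The first integral in \eqref{aless} is $O(h^{\kappa+3})$, so the coefficient of $h^{\kappa+2}$ involves only $bH_1\cdot\overline{H_0'}$. The term containing $f$ drops out by \eqref{pure}, which leaves
\begin{equation}\label{mixed}
b\,\chi\cdot\bar\xi_{\mu'}=0.
\end{equation}
The quantities $\rho_\mu$ and $p_\mu$ depend on the medium only through $m_\mu$. So by \eqref{id2} and \eqref{null}, the left side of \eqref{mixed} equals $\rho_\mu\,\chi\cdot(\sigma p_\mu-iV)$. Since $(n_\mu\times W)\cdot v=\det(W,v)$ for tangential $v$, this proves \eqref{key}.
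\end{proof}

\begin{lemma}\label{algebra}
At each point of $\Gamma$, equation \eqref{key} has the following consequences.
\begin{enumerate}[(i)]
\item If $\sigma=0$, then $V=0$.
\item If $\tilde\eps$ and $\tilde\mu$ are not proportional, then $\sigma=0$.
\item If they are proportional, then $(a+s_\mu)V=\sigma T$ for some $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=s_\eps p_\eps+s_\mu p_\mu$. By \eqref{W}, the real and imaginary parts of \eqref{key} are
\[
\sigma s_\eps\det(p_\eps,p_\mu)=\det(T,V),\qquad \det(P,V)=\sigma\det(p_\mu,T).
\]
For (i), choose $\xi$ with $\xi\cdot V=0$. The second equation makes $V$ a multiple of $P$, and $\xi\cdot P>0$, so $V=0$.

For (ii), note that $\det(p_\eps,p_\mu)$ vanishes exactly when $\xi$ is an eigenvector of $m_\eps^{-1}m_\mu$. This matrix has real eigenvectors and is not scalar, so the determinant is a nonconstant function of $\xi$. As $\det(T,V)$ does not depend on $\xi$, we get $\sigma=0$.

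For (iii), we have $s_\eps p_\eps=ap_\mu$ with $a>0$ independent of $\xi$. The second equation becomes $\det(p_\mu,(a+s_\mu)V-\sigma T)=0$, and $p_\mu$ takes every direction.
\end{proof}

\subsection{Proof of Theorems \ref{tangential} and \ref{full}}\label{valuesec}

Apply Lemma \ref{step} with $\kappa=0$, where its only hypothesis is $\Lambda=\Lambda'$. It gives $\he=\he'$ and $m_\mu=m_{\mu'}$ on $\partial M$, which proves Theorem \ref{tangential}. Here $\sigma=s_\mu-s_{\mu'}$ and $V=T-T'$.

Where $\tilde\eps$ and $\tilde\mu$ are not proportional, Lemma \ref{algebra} gives $\sigma=0$ and $V=0$, so $\hmu=\hmu'$. Where they are proportional, it gives $(a+s_\mu)T'=(a+s_{\mu'})T$. Then $(\hmu'^{31},\hmu'^{32})$ is a positive multiple of $(\hmu^{31},\hmu^{32})$. This proves Theorem \ref{full}. \qed

\subsection{Proof of Theorem \ref{derivatives}}\label{dersec}

We show by induction on $\kappa$ that $\eps-\eps'$ and $\mu-\mu'$ are $O(x_3^\kappa)$. The conclusion then extends to $\overline\Gamma$ by continuity. There is nothing to prove for $\kappa=0$. By Lemma \ref{step}, Lemma \ref{algebra}(i) and \eqref{split}, the step from $\kappa$ to $\kappa+1$ requires only that $\sigma=0$.

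In case (a), this is Lemma \ref{algebra}(ii). In case (b), it follows from $s_\mu^{-2}=\hmu^{33}\det m_\mu$.

In case (c), insert two electric solutions in \eqref{aless} once more. The second integral is $O(h^{\kappa+3})$. The coefficient of $h^{\kappa+2}$ thus gives the first equation of \eqref{pure} with $\kappa+1$ in place of $\kappa$, and as before $\eps-\eps'=O(x_3^{\kappa+2})$. Now consider the coefficient of $h^{\kappa+3}$. The first integral contributes a quantity independent of $\omega$, and the second contributes $\omega^2$ times such a quantity. Two values of $\omega^2$ are available, so both contributions vanish.

In $bH_1\cdot\overline{H_1'}$, the terms containing $f$ or $f'$ drop out by \eqref{pure}, by \eqref{mixed}, and by \eqref{mixed} with the media exchanged. Using \eqref{split} and $\chi\cdot n_\mu=\chi'\cdot n_{\mu'}=0$, we are left with
\[
0=b\,\chi\cdot\overline{\chi'}=[s_\mu m_\mu-s_{\mu'}m_{\mu'}]_\kappa\,\chi\cdot\overline{\chi'}=\sigma\,m_\mu\chi\cdot\overline{\chi'} .
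\]
On $\Gamma$, the vectors $W$ and $W'$ are parallel. Indeed, they are equal if $\kappa\ge1$, while for $\kappa=0$ we have $W-W'=\sigma p_\mu-iV$ and \eqref{key} applies. The tangential parts of $\chi$ and $\chi'$ are therefore nonzero and parallel, so $m_\mu\chi\cdot\overline{\chi'}\ne0$. Hence $\sigma=0$. \qed

\section{Non-uniqueness and the Proof of Theorem \ref{counter}}\label{countersec}

Multiplying all metrics by a constant rescales the frequency, so we may take $\omega=1$. Let $g$ be a rotation invariant metric on the ball which is a product $dr^2+g_0$ on a collar $0\le r\le L$, where $r=0$ is the boundary. Set $\he'=\hmu'=g^{-1}$, with $g$ scaled so that $\omega=1$ is admissible.

Let $w=1+\delta r^3\psi(r)$, where $\psi$ is smooth, equals $1$ near $0$ and vanishes near $L$. With dots denoting derivatives, put
\[
q=w(w+\ddot w),\qquad R=\sqrt{w^2+\dot w^2},\qquad \theta=r+\arctan(\dot w/w).
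\]
Fix $\delta>0$ so small that $w,q>0$. In a $g$-orthonormal coframe on the collar with third element $\nu=dr$, define
\[
\eps=w^{-2}I,\qquad \mu=\operatorname{diag}(q,\,q,\,R^4/q),\qquad
\he=\frac{\eps}{\det\eps},\qquad\hmu=\frac{\mu}{\det\mu}.
\]
Outside the collar let $\he=\hmu=g^{-1}$.

The boundary normal coordinate for $\he=w^4g^{-1}$ is $x_3=\int_0^rw^{-2}=r+O(r^4)$. Also $q=1+6\delta r+O(r^2)$. The two media therefore agree at the boundary, while in their respective normal coordinates
\[
\hmu^{33}=q^{-2}w^{-4}=1-12\delta x_3+O(x_3^2),\qquad \hmu'^{33}=1.
\]

It remains to compare the impedance maps. Both media are rotation invariant, so it suffices to treat the spherical harmonics of each degree separately. Solutions of degree zero vanish in the collar. Otherwise let $-\Delta_{g_0}Y=\lambda Y$ with $\lambda>0$, and write the corresponding mode in the collar as
\[
E=u_1\,\nu\times\nabla Y+u_2\nabla Y+u_3Y\nu,\qquad
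H=v_1\,\nu\times\nabla Y+v_2\nabla Y+v_3Y\nu .
\]
The coefficients depend on $r$, and vector operations refer to $g$. We have
\[
\curl E=(\dot u_2-u_3)\,\nu\times\nabla Y-\dot u_1\nabla Y-\lambda u_1Y\nu,
\]
and similarly for $H$. The equations $\curl E=i\mu H$ and $\curl H=-i\eps E$ thus amount to
\[
v_2=i\dot u_1/q,\qquad v_3=i\lambda qu_1/R^4,\qquad u_2=-iw^2\dot v_1,\qquad u_3=-i\lambda w^2v_1,
\]
together with
\begin{equation}\label{odes}
\frac{d}{dr}\Big(\frac{\dot u_1}{q}\Big)=\Big(\frac{\lambda q}{R^4}-\frac1{w^2}\Big)u_1,\qquad
\frac{d}{dr}\big(w^2\dot v_1\big)=(\lambda w^2-q)v_1 .
\end{equation}

For the second medium $w\equiv1$, and both equations are $\ddot y=(\lambda-1)y$. We claim that if $y_1,y_2$ solve this equation on $\mathbb R$, then
\begin{equation}\label{liouville}
u_1=R\,y_1(\theta),\qquad v_1=y_2/w
\end{equation}
solve \eqref{odes}. For $v_1$, differentiate $w^2\dot v_1=w\dot y_2-\dot wy_2$. For $u_1$, use
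\[
\dot\theta=\frac q{R^2},\qquad \dot R=\frac{q\dot w}{wR},\qquad
\frac d{dr}\Big(\frac{\dot w}{wR}\Big)=\frac q{R^3}-\frac R{w^2}.
\]
These give
\[
\frac{\dot u_1}q=\frac{\dot w}{wR}\,y_1(\theta)+\frac1R\,\dot y_1(\theta),\qquad
\frac d{dr}\Big(\frac{\dot u_1}q\Big)=\Big(\frac{\lambda q}{R^3}-\frac R{w^2}\Big)y_1(\theta),
\]
as claimed.

At $r=0$, and near $r=L$, we have $w=q=R=1$, $\dot w=0$ and $\theta=r$. The substitution \eqref{liouville} therefore changes neither the fields near $r=L$ nor the tangential components $u_1,u_2,v_1,v_2$ at $r=0$. Leaving the fields unchanged outside the collar, we obtain in each degree a linear bijection between the solutions for the two media which preserves $\iota^*E$ and $\iota^*H$. Hence $\omega=1$ is admissible for both, and $\Lambda=\Lambda'$. \qed

\begin{remark}
The example also locates a step that fails in \cite{HT}. For $\kappa=1$, Theorem 14 there states that the tangential part of $\partial_{x_3}^2(E-E')$ at the boundary has zero symbol of order one as an operator on $\iota^*E$. Here \eqref{odes} gives $\ddot u_1-\ddot y_1=6\delta\dot y_1$ at $r=0$, which is of order one. The magnetic field is itself of order one in $\iota^*E$, so the term $\omega(\mu-\mu')H$ cannot be treated as lower order.
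\end{remark}

\end{document}
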